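\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bmo}{{\rm BMO}}
\allowdisplaybreaks

\begin{document}

\title{The integral of the strong maximal function\\
is a Buckley sum in two parameters,\\ but not in three}
\author{Claude}
\date{Autonomous unpublished manuscript}
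\maketitle

\begin{abstract}
We prove a two-parameter form of Stein's $L\log L$ theorem. For
every nonnegative integrable function $w$ on $\T^2$, the integral
of the strong maximal function of $w$ is comparable to the sum of
the squared Haar coefficients of $w$, each divided by the average
of $w$ on the corresponding rectangle. The constants are absolute,
and no doubling or Muckenhoupt condition is assumed. The same
holds for the continuous version of this sum, formed from the
Poisson integral of $w$. We deduce a description of the
nonnegative functions in product $H^1$, a formula for the
rectangular Fujii--Wilson constant of a weight, and a pointwise
two-parameter version of the exponential martingale inequality.
We show by example that the dyadic formula is false in three or
more parameters.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Li, Pipher and Ward \cite{LPW} showed that the main objects of
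multiparameter harmonic analysis can be recovered from finitely
many dyadic models. Among these objects are product $\bmo$,
product $H^1$, the rectangular weight classes, and the strong
maximal function $M_s$. The purpose of such a reduction is to
make computation possible. For $\bmo$ it leads to sums of squares
of Haar coefficients. For $M_s$ it leads to another supremum over
overlapping rectangles. In this paper we ask for a sum that
computes
\[
    \int_{\T^n} M_sw, \qquad w\ge0.
\]
This integral is comparable to the product $H^1$ norm of $w$, and
its localizations define the Fujii--Wilson $A_\infty$ constant.

In one parameter the answer is Stein's theorem \cite{Ste}: if
$\int w=1$, then the integral of the Hardy--Littlewood maximal
function is comparable to $\int w\log(2+w)$. In $n$ parameters
the condition $w\in L(\log L)^n$ is sufficient for the
integrability of $M_sw$; see \cite{JMZ,FGG}. Bagby \cite{Bag} and
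Gomez \cite{Gom} showed that it is not necessary. In fact the
distribution of $w$ does not determine the size of the integral.
For the normalized characteristic function of a set of area $\e$
in $\T^2$, it is of order $\log(1/\e)$ if the set is a horizontal
strip, and of order $\log^2(1/\e)$ if the set is a square.

Two general descriptions are known. Hagelstein \cite{Hag}
characterized the integrability of $M_sw$ by testing against
C\'ordoba--Fefferman collections of rectangles. Also, the
maximal function and the square function have comparable $L^1$
norms, by the work of Gundy and Stein \cite{GS} and Brossard
\cite{Bro}; see \cite{LLWW} for recent and much more general
results. Neither description is a sum of contributions from
individual rectangles.

We look for such a sum among the quantities that R.~Fefferman,
Kenig and Pipher \cite{FKP} and Buckley \cite{Buc} used to
characterize $A_\infty$. Let
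\[
    \B(w):=\sum_h\frac{(w,h)^2}{w_{R(h)}},
\]
where $h$ runs over the orthonormal product Haar basis of
$L^2(\T^n)$, and $w_{R(h)}$ is the average of $w$ on the
rectangle supporting $h$. We call $\B(w)$ the \emph{Buckley sum}.
When $n=1$ and $\int w=1$, telescoping the numbers
$|I|\,w_I\log w_I$ shows that $\B(w)\approx\int w\log(2+w)$. So
Stein's theorem is the case $n=1$ of the formula
\begin{equation}\label{eqn:main}
    \int_{\T^n}M_sw\approx\B(w).
\end{equation}

Our main result is that \eqref{eqn:main} \emph{holds for all
nonnegative $w$ when $n=2$} (Theorem~\ref{thm:two}), \emph{and
fails for every $n\ge3$} (Theorem~\ref{thm:three}). The
inequality $\int M_sw\lesssim\B(w)$ is elementary and is true for
all $n$. Both theorems concern the reverse inequality. We do not
offer a substitute formula for $n\ge3$.

The two-parameter formula has a continuous version. If $u$ is
the Poisson integral of $w$ on the bidisc, then $\int M_sw$ is
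comparable to
\[
    \iint_{\Disc\times\Disc}\frac{|\nabla_1\nabla_2u|^2}{u}\,
    (1-|z_1|)(1-|z_2|)\,dA(z_1)\,dA(z_2)
\]
plus the corresponding terms of lower order
(Theorem~\ref{thm:poisson}). This identifies the nonnegative
functions in product $H^1$. We also obtain a formula for the
rectangular Fujii--Wilson constant (Corollary~\ref{cor:weights}).

By duality, \eqref{eqn:main} is a statement about the dyadic
square function $S$. In one parameter, Rubin's lemma in
\cite{CWW} says that $\int\exp(F-\frac12(SF)^2)\le1$ when $F$ has
mean zero. We show that for every finite double Haar sum $F$,
\[
    |F|\le(SF)^2+CH \quad\text{everywhere},
\]
where $H$ is the height function of a product Carleson sequence
(Corollary~\ref{cor:pointwise}). In particular $H$ has bounded
norm in dyadic product $\bmo$. This contains Pipher's theorem
\cite{Pip} that functions with bounded double square function are
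exponentially integrable. For related two-parameter square
function estimates see Wilson \cite{Wil} and Li, Pipher and Wu
\cite{LPWu}.

The difficulty in the proof comes from rectangles $R$ on which
$M_sw$ is much larger than $w_R$. In one parameter these do no
harm, and one can estimate the terms with $w_R\approx\lambda$ by
$\lambda|\{Mw\gtrsim\lambda\}|$, separately for each $\lambda$.
In two parameters this estimate is false, and so is the $L^p$
analogue of \eqref{eqn:main} for every $p<1$
(Example~\ref{exa:riesz}). Such rectangles must be charged to
higher level sets of the maximal function. We do this with a
version of the Carleson embedding theorem in which the packing
condition is measured by an auxiliary clock
(Proposition~\ref{prop:clock}). We apply it once in each
variable. The second application bounds what is left from the
first by a small multiple of the sum being estimated, plus terms
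controlled by $\int M_sw$.

We work on the torus. After rescaling, the dyadic results apply
on any rectangle in Euclidean space. Logarithms are to base $2$.
The constants implied by $\lesssim$ and $\approx$ depend at most
on the number of parameters, unless a subscript shows otherwise.

Section~\ref{sec:dyadic} contains the definitions and the
elementary inequality. Section~\ref{sec:one} collects the
one-parameter tools. We prove the formula for two parameters in
Section~\ref{sec:two}, and disprove it for three or more in
Section~\ref{sec:three}. Section~\ref{sec:poisson} treats Poisson
integrals, and Section~\ref{sec:consequences} treats weights and
square functions.

\section{Dyadic rectangles and Buckley sums}
\label{sec:dyadic}

We identify $\T=\R/\Z$ with $[0,1)$. For an arc $I$ with left and
right halves $I_-$ and $I_+$, let $r_I:=\one_{I_+}-\one_{I_-}$.
The Haar basis of $L^2(\T)$ consists of the constant $1$ and the
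functions $|I|^{-1/2}r_I$ with $I$ dyadic. The Haar basis of
$L^2(\T^n)$ consists of their tensor products. Each such function
$h$ is supported on a dyadic rectangle $R(h)$, and
$h^2=\one_{R(h)}/|R(h)|$. The square function is
\[
    SF:=\Big(\sum_h(F,h)^2h^2\Big)^{1/2}.
\]

We write $w(R):=\int_Rw$ and $w_R:=w(R)/|R|$. The strong maximal
function $M_sw(x)$ is the supremum of $|w|_R$ over all products
of arcs $R\ni x$, and $M_dw(x)$ is the supremum over the dyadic
ones. Both operators are bounded on $L^2$. By Doob's inequality
in each variable, the norm of $M_d$ on $L^p$ is at most $(p')^n$.

\begin{defn}
For nonnegative $w\in L^1(\T^n)$, the \emph{Buckley sum} of $w$ is
\[
    \B(w):=\sum_h\frac{(w,h)^2}{w_{R(h)}}\in[0,\infty].
\]
If $w_{R(h)}=0$ then $(w,h)=0$, and the term is omitted.
\end{defn}

The next proposition follows from standard arguments, which we
recall.

\begin{prop}\label{prop:easy}
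For every $n\ge1$ and every nonnegative $w\in L^1(\T^n)$,
\[
    \int M_dw\le\int M_sw\lesssim\int M_dw\lesssim\B(w).
\]
\end{prop}

\begin{proof}
A rectangle $R$ is covered by at most $2^n$ dyadic rectangles
that meet it and whose sides are between one and two times as
long as its own. On one of them the average of $w$ is at least
$4^{-n}w_R$. Hence
\[
    \{M_sw>4^n\lambda\}\subset
    \{M_s\one_{\{M_dw>\lambda\}}\ge2^{-n}\},
\]
and the $L^2$ bound for $M_s$ gives the second inequality.

For the third, by monotone convergence we may replace $w$ by its
averages on the dyadic cubes of side $2^{-N}$. Fix $\lambda>0$,
let $\Om:=\{Sw>\lambda\}$, and let $F$ be the sum of those terms
$(w,h)h$ for which $|R(h)\cap\Om|\le|R(h)|/2$. Then
$\|F\|_2^2\le2\int_{\Om^c}(Sw)^2$. If $h$ has nonzero mean on a
dyadic rectangle $R$, then $R\subset R(h)$. So if
$M_d\one_\Om(x)\le1/2$, we have $w_R=F_R$ for all dyadic
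$R\ni x$. It follows that
\[
    |\{M_dw>\lambda\}|\lesssim|\{Sw>\lambda\}|
    +\lambda^{-2}\int_{\{Sw\le\lambda\}}(Sw)^2.
\]
Integrating in $\lambda$ gives $\int M_dw\lesssim\int Sw$.
Finally,
\[
    (Sw)^2\le M_dw\sum_h\frac{(w,h)^2}{w_{R(h)}}\,h^2,
\]
so $\int Sw\le(\int M_dw)^{1/2}\B(w)^{1/2}$ by the
Cauchy--Schwarz inequality.
\end{proof}

\begin{exa}\label{exa:riesz}
The reverse inequality cannot be proved one level at a time. Let
$r_j$ be the sum of the $r_I$ over the dyadic intervals of length
$2^{-j}$. Consider the Riesz product
\[
    w(x,y):=\prod_{j=0}^{N-1}\big(1+r_j(x)r_{N-1-j}(y)\big),
\]
of the type used by Temlyakov \cite{Tem}. On each dyadic
rectangle $R=I\times J$ of area $2^{1-N}$, both $w$ and
$w\,r_I\otimes r_J$ have average $1$. Thus the terms of $\B(w)$
with $w_{R(h)}=1$ already add up to at least $N$. On the other
hand $\int w=1$ and $w\le2^N$, so the weak $L\log L$ estimate for
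$M_s$ gives $|\{M_sw>\lambda\}|\lesssim N/\lambda$ for
$\lambda\ge1$. For $0<p<1$ we therefore have
\[
    \sum_h(w,h)^2\,w_{R(h)}^{p-2}\ge N,
    \qquad\text{while}\qquad
    \int(M_sw)^p\lesssim_pN^p.
\]
\end{exa}

\section{One-parameter estimates}
\label{sec:one}

Fix $N$, and let $\Tr$ be the finite tree of dyadic intervals of
length at least $2^{-N}$. Those of length $2^{-N}$ are the
\emph{leaves}. In this section and the next, all intervals belong
to $\Tr$, and all functions of one variable are constant on
leaves. No constant depends on $N$. The symbol $\subset$ allows
equality.

Let $\om$ be a positive function. Its \emph{relative increments}
are
\[
    \alpha_I:=\frac1{\om(I)}\int\om\,r_I.
\]
They vanish on leaves, and otherwise
$\om_{I_\pm}=(1\pm\alpha_I)\om_I$. For a real function $m$ we
write
\[
    m^I:=\frac1{\om(I)}\int_Im\,\om
\]
for its weighted averages. We use the dyadic Carleson embedding
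theorem in the following form. If $\mu_I\ge0$ and
$\sum_{I\subset I_0}\mu_I\le A\,\om(I_0)$ for all $I_0$, then
\begin{equation}\label{eqn:embedding}
    \sum_I\mu_I\,(m^I)^2\le4A\int m^2\om.
\end{equation}

\begin{prop}\label{prop:levels}
Let $I_0\in\Tr$. For every interval $\Lambda\subset\R$, every
$s\ge0$ and every $\lambda>0$, the following estimates hold, with
the sums taken over $I\subset I_0$:
\begin{enumerate}
\item[\textup{(a)}] $\displaystyle
    \sum_{\log\om_I\in\Lambda}\om(I)\alpha_I^2
    \lesssim(1+|\Lambda|)\,\om(I_0)$;
\item[\textup{(b)}] $\displaystyle
    \sum_{\om_I\le2^s\om_{I_0}}\om(I)\alpha_I^2    \lesssim(1+s)\,\om(I_0)$;
\item[\textup{(c)}] $\displaystyle
    \sum_{\om_I\le\lambda}\om(I)\alpha_I^2
    \big(1+\log(\lambda/\om_I)\big)\lesssim\lambda|I_0|$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\mu>0$, the function $\Phi(t):=\mu t/(\mu+t)$ is concave on
$[0,\infty)$. It satisfies $0\le\Phi(t)\le\min\{t,\mu\}$, and
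$-\Phi''\gtrsim1/\mu$ on $[0,4\mu]$. So, for $I$ not a leaf,
\[
    |I|\Phi(\om_I)-|I_-|\Phi(\om_{I_-})-|I_+|\Phi(\om_{I_+})
\]
is nonnegative, and is $\gtrsim\om(I)\alpha_I^2$ when
$\mu\le\om_I\le2\mu$. Telescoping gives
\[
    \sum_{I\subset I_0:\ \mu\le\om_I\le2\mu}\om(I)\alpha_I^2
    \lesssim\min\{\om(I_0),\mu|I_0|\}.
\]
Each of (a), (b) and (c) follows on summing over the appropriate
geometric progression of values of $\mu$.
\end{proof}

Let $Y$ be another positive function. We define a stopping family
$\St(Y)$ from its unweighted averages. It contains $\T$, and the
\emph{successors} of $P\in\St(Y)$, which are also placed in
$\St(Y)$, are the maximal $I\subset P$ with
$Y_I/Y_P\notin(1/2,2)$. Passing to a half of an interval at most
doubles an average, so $Y_{P'}\le4Y_P$ for every successor $P'$
of $P$. Consequently, if $I'\subset I$ and there are exactly $k$
intervals $P\in\St(Y)$ with $I'\subset P\subsetneq I$, then
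\begin{equation}\label{eqn:growth}
    Y_{I'}\le4^{k+1}Y_I.
\end{equation}

\begin{prop}\label{prop:jumps}
Let $\zeta_I$ be the relative increments of $Y$. For every real
function $m$,
\[
    \sum_{P\in\St(Y)}\om(P)(m^P)^2\lesssim\int m^2\om
    +\sum_I\om(I)(m^I)^2\big(\zeta_I^2+|\alpha_I\zeta_I|\big).
\]
\end{prop}

\begin{proof}
Put $v_I:=\sum_\pm\om(I_\pm)(m^{I_\pm}-m^I)^2$, with $v_I:=0$ for
leaves. By orthogonality,
\begin{equation}\label{eqn:orth}
    \om(\T)(m^\T)^2+\sum_Iv_I=\int m^2\om.
\end{equation}
Fix $P\in\St(Y)$. Let $\Tr(P)$ consist of the $I\subset P$ that
lie in no successor of $P$, and let
$v(P):=\sum_{I\in\Tr(P)}v_I$. The families $\Tr(P)$ partition
$\Tr$. Orthogonality also gives
\begin{equation}\label{eqn:localorth}
    \sum_{I\in\mathcal E}\om(I)(m^I-m^P)^2\le v(P)
\end{equation}
for any family $\mathcal E$ of disjoint intervals whose parents
belong to $\Tr(P)$. In particular, summing over the successors
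$P'$ of $P$,
\begin{equation}\label{eqn:successors}
    \sum_{P'}\om(P')(m^{P'})^2
    \le2v(P)+2(m^P)^2\sum_{P'}\om(P').
\end{equation}

Let $\G$ consist of those $I\in\Tr(P)$ such that
$|m^{I'}|\ge|m^P|/2$ whenever $I\subset I'\subset P$. Apply
\eqref{eqn:localorth} to the maximal intervals of
$\Tr(P)\setminus\G$. We find that the successors whose parents
are not in $\G$ contribute at most $4v(P)$ to
$(m^P)^2\sum\om(P')$.

For the other successors, put $y_I:=Y_I/Y_P$. If $I\in\G$ is not
a leaf, then $1/2<y_I<2$ and
\begin{align*}
    \sum_\pm\om(I_\pm)(y_{I_\pm}-1)^2-\om(I)(y_I-1)^2
    &=\om(I)\big(2(y_I-1)y_I\alpha_I\zeta_I+y_I^2\zeta_I^2\big)\\
    &\le4\om(I)\big(|\alpha_I\zeta_I|+\zeta_I^2\big).
\end{align*}
We telescope over $\G$, using $y_P=1$ and $(y_{P'}-1)^2\ge1/4$,
and then use $(m^P)^2\le4(m^I)^2$ on $\G$. This shows that the
successors with parents in $\G$ contribute at most
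\[
    64\sum_{I\in\G}\om(I)(m^I)^2
    \big(\zeta_I^2+|\alpha_I\zeta_I|\big)
\]
to $(m^P)^2\sum\om(P')$. Now sum \eqref{eqn:successors} over $P$
and use \eqref{eqn:orth}.
\end{proof}

We come to the embedding theorem with a clock. One should think
of $K_I$ below as the time at which $I$ is reached. The packing
condition at $I$ is required only for the following $\rho_I$
units of time.

\begin{prop}\label{prop:clock}
Let $\kappa_I\ge0$, $t_I\ge0$ and $\rho_I>0$ be given for
$I\in\Tr$. Put $K_I:=\sum_{I'\supset I}\kappa_{I'}$, and let
$K:=\sum_I\kappa_I\one_I$, so that $K=K_I$ on each leaf $I$.
Suppose that $A>0$ and that for every $I$,
\begin{equation}\label{eqn:packing}
    \sum_{I'\subset I:\ K_{I'}\le K_I+\rho_I}\om(I')\,t_{I'}
    \le A\rho_I\,\om(I).
\end{equation}
Then for every real function $m$,
\[
    \sum_I\om(I)\,t_I\,(m^I)^2
    \le32A\sum_I\om(I)\,\kappa_I\,(m^I)^2
    +2\sum_It_I\int_{I\cap\{K\le K_I+\rho_I\}}m^2\om.
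\]
\end{prop}

\begin{proof}
Let $\Lambda_I:=[K_I,K_I+\rho_I]$, and for $s\ge0$ set
\[
    p_I(s):=\om(I)\,t_I\,\frac{\one_{\Lambda_I}(s)}{\rho_I},
    \qquad
    q_I(s):=\sum_{I'\subset I}p_{I'}(s).
\]
If $\Lambda_{I'}$ meets $\Lambda_I$ then $K_{I'}\le K_I+\rho_I$.
So \eqref{eqn:packing} gives
$\int_{\Lambda_I}q_I\le A\rho_I\om(I)$, and the set
\[
    G_I:=\{s\in\Lambda_I:\ q_I(s)\le2A\,\om(I)\}
\]
has measure at least $\rho_I/2$. For fixed $s$ and $I_0$, by
considering the maximal $I\subset I_0$ with $s\in G_I$ we see that
\begin{equation}\label{eqn:pruned}
    \sum_{I\subset I_0:\ s\in G_I}p_I(s)\le2A\,\om(I_0).
\end{equation}

The maximal intervals $E$ with $K_E>s$ are those for which
$K_E-\kappa_E\le s<K_E$. They partition $\{K>s\}$. Let $g_s$
equal $m^E$ on each such $E$, and $0$ elsewhere. Then
\begin{equation}\label{eqn:gs}
    \int_0^\infty\Big(\int g_s^2\,\om\Big)ds
    =\sum_{E\in\Tr}\om(E)\,\kappa_E\,(m^E)^2.
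\end{equation}
If $s\in\Lambda_I$, then $K_I\le s$, so each of these maximal
intervals that meets $I$ is contained in $I$. Hence
\[
    m^I=(g_s)^I+\frac1{\om(I)}\int_{I\cap\{K\le s\}}m\,\om.
\]
We square, apply the Cauchy--Schwarz inequality to the last term,
and average over $s\in G_I$, to obtain
\[
    \om(I)\,t_I\,(m^I)^2
    \le4\int_{G_I}p_I(s)\big((g_s)^I\big)^2\,ds
    +2t_I\int_{I\cap\{K\le K_I+\rho_I\}}m^2\om.
\]
Sum over $I$. For each $s$ apply \eqref{eqn:embedding} to $g_s$,
using \eqref{eqn:pruned}, and conclude by \eqref{eqn:gs}.
\end{proof}

\section{The two-parameter formula}
\label{sec:two}

\begin{thm}\label{thm:two}
There is an absolute constant $C$ such that for every nonnegative
$w\in L^1(\T^2)$,
\[
    C^{-1}\B(w)\le\int_{\T^2}M_sw\le C\,\B(w).
\]
\end{thm}

By Proposition~\ref{prop:easy}, only the first inequality remains
to be proved. We may assume that $w$ is strictly positive and
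constant on the dyadic squares of side $2^{-N}$. Indeed, for
general $w$ we average on these squares, add a constant $\eta>0$,
and let $\eta\to0$ and then $N\to\infty$. From now on
$R=I\times J$ with $I,J\in\Tr$, and all sums are finite.

\subsection{Rows, columns and a majorant}

Define
\[
    a_R:=\frac1{w(R)}\int_Rw\,r_I(x),\qquad
    b_R:=\frac1{w(R)}\int_Rw\,r_J(y),\qquad
    c_R:=\frac1{w(R)}\int_Rw\,r_I(x)r_J(y).
\]
Thus $a_R=0$ if $I$ is a leaf, and $b_R=0$ if $J$ is a leaf. We
have
\begin{equation}\label{eqn:Bexpanded}
    \B(w)=w(\T^2)+\sum_{R=I\times\T}w(R)a_R^2
    +\sum_{R=\T\times J}w(R)b_R^2+\sum_Rw(R)c_R^2.
\end{equation}

The \emph{row} of $J$ is the family of rectangles $I\times J$,
$I\in\Tr$. On this row we apply the results of
Section~\ref{sec:one} with
\[
    \om(x):=\frac1{|J|}\int_Jw(x,y)\,dy,\qquad
    m(x):=\frac{\int_Jw(x,y)r_J(y)\,dy}{\int_Jw(x,y)\,dy}.
\]
Then
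\begin{equation}\label{eqn:dictionary}
    \om_I=w_R,\qquad |J|\,\om(I)=w(R),\qquad
    \alpha_I=a_R,\qquad m^I=b_R.
\end{equation}
To \emph{sum over rows} means to multiply by $|J|$ and sum over
$J$. \emph{Columns} are defined in the same way, with $I$ fixed
and with the roles of $a_R$ and $b_R$ exchanged.

Next we use the iteration of Rubio de Francia \cite{RdF}. Let
\[
    Z:=\sum_{k\ge0}8^{-k}M_d^k\big((M_dw)^{1/2}\big),
    \qquad \M:=\int Z^2.
\]
The function $Z$ is constant on the squares of side $2^{-N}$.
Since $M_d$ has norm at most $4$ on $L^2$, we have
$\M\le4\int M_dw$. Also $M_dZ\le8Z$, and so
\begin{equation}\label{eqn:A1}
    w_R^{1/2}\le\min_RZ\le Z_R\le8\min_RZ.
\end{equation}
Let $a'_R$ and $b'_R$ be defined like $a_R$ and $b_R$, with $Z$
in place of $w$. Put
\[
    \ell_R:=\log w_R,\qquad L_R:=2\log Z_R,\qquad
    d_R:=L_R-\ell_R.
\]
We call $d_R$ the \emph{depth} of $R$. By \eqref{eqn:A1},
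\begin{equation}\label{eqn:monotone}
    d_R\ge0,\qquad\text{and}\qquad
    L_{R'}\ge L_R-6\quad\text{if }R'\subset R.
\end{equation}

\begin{prop}\label{prop:boundary}
The following estimates hold, as do those obtained by
interchanging the two variables:
\begin{align}
    \sum_{R:\ I\text{ a leaf}}w(R)\,b_R^2\,(1+d_R)&\lesssim\M,
    \label{eqn:leaves}\\
    \sum_Rw(R)\,b_R^2\,(a'_R)^2&\lesssim\M.
    \label{eqn:mixed}
\end{align}
\end{prop}

\begin{proof}
Fix $I$. For $\lambda\in2^\Z$, let $\mathcal J_\lambda$ be the set
of $J$ with $\lambda/2<(Z_{I\times J})^2\le\lambda$, and let
$E_\lambda$ be the union of these intervals. For
$J\in\mathcal J_\lambda$ we have $w_R\le\lambda$ and
$d_R\le\log(\lambda/w_R)$. Proposition~\ref{prop:levels}(c),
applied in the column of $I$ to the maximal intervals of
$\mathcal J_\lambda$, gives
\begin{equation}\label{eqn:onelevel}
    \sum_{J\in\mathcal J_\lambda}|J|\,w_R\,b_R^2\,(1+d_R)
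    \lesssim\lambda|E_\lambda|.
\end{equation}
By \eqref{eqn:A1}, $I\times E_\lambda\subset\{Z^2>\lambda/128\}$.
Multiplying \eqref{eqn:onelevel} by $|I|$ and summing over
$\lambda$ and over the leaves $I$, we obtain \eqref{eqn:leaves}.

For \eqref{eqn:mixed}, fix $I$ and $J_0$, let $R_0:=I\times J_0$,
and repeat this argument using only intervals $J\subset J_0$. By
\eqref{eqn:monotone}, only values $\lambda\ge(Z_{R_0})^2/64$
occur. Moreover
$|E_\lambda|\le(2/\lambda)^{1/2}Z_{R_0}|J_0|$, as we see by
integrating $Z$ over $I\times E_\lambda$. Hence
\[
    \sum_{J\subset J_0}|J|\,\frac{w_R\,b_R^2}{(Z_R)^2}
    \lesssim\sum_\lambda|E_\lambda|\lesssim|J_0|.
\]
Let $f(y):=|I|^{-1}\int_IZ(x,y)r_I(x)\,dx$, so that
$a'_R=f_J/Z_R$. The embedding \eqref{eqn:embedding} for Lebesgue
measure yields
\[
    \sum_Jw(R)\,b_R^2\,(a'_R)^2\lesssim|I|\int f(y)^2\,dy.
\]
By Bessel's inequality in $x$, the sum of the right side over $I$
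is at most $\M$.
\end{proof}

Note that the sum over rows of $\int m^2\om$ equals
$\sum_{I\text{ a leaf}}w(R)b_R^2$. By \eqref{eqn:leaves} it is
$\lesssim\M$, and the same is true for columns.

\subsection{Proof of Theorem~\ref{thm:two}}

\noindent\textbf{Reduction to a single sum.}
By \eqref{eqn:orth} and the preceding remark, the first three
terms in \eqref{eqn:Bexpanded} are $\lesssim\M$. On the row of
$J$, if $I$ is not a leaf,
\[
    c_R-a_Rb_R=\sum_\pm\pm\frac{\om(I_\pm)}{\om(I)}\,
    (m^{I_\pm}-m^I).
\]
So $\om(I)(c_R-a_Rb_R)^2\le v_I$, with $v_I$ as in
\eqref{eqn:orth}. Summing over $I$ and over rows gives
$\sum_Rw(R)(c_R-a_Rb_R)^2\lesssim\M$. It remains to show that
\[
    X:=\sum_Rw(R)\,a_R^2\,b_R^2\lesssim\M.
\]

Let $\e\in(0,1]$ be a number to be chosen at the end. The implied
constants below do not depend on $\e$. Put
\[
    \rho_R:=1+\e d_R.
\]

\medskip
\noindent\textbf{The estimate along rows.}
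Fix $J$, and let $Y(x):=|J|^{-1}\int_JZ(x,y)\,dy$. We apply
Proposition~\ref{prop:clock} on the row of $J$, with
\[
    t_I:=a_R^2,\qquad \rho_I:=\rho_R,\qquad
    \kappa_I:=\one_{\{I\in\St(Y)\}}
    +d_R\,\one_{\{I\text{ is a leaf}\}}.
\]
Suppose that $I'\subset I$ and $K_{I'}\le K_I+\rho_R$, and let
$R':=I'\times J$. Then \eqref{eqn:growth} applies with
$k\le\rho_R$. Since $\rho_R\ge1$, together with
\eqref{eqn:monotone} it gives
\begin{equation}\label{eqn:Lstable}
    L_R-6\le L_{R'}\le L_R+8\rho_R.
\end{equation}
In particular $\ell_{R'}\le\ell_R+d_R+8\rho_R$. Since
$d_R\le\rho_R/\e$, Proposition~\ref{prop:levels}(b) shows that
\eqref{eqn:packing} holds with $A\lesssim1/\e$.

Suppose in addition that $I'$ is a leaf and $I$ is not. Then
$d_{R'}\le\kappa_{I'}\le\rho_R$, and so
$|\ell_{R'}-L_R|\le8\rho_R$ by \eqref{eqn:Lstable}. Accordingly
we define $\tau_R\ge0$ by
\begin{equation}\label{eqn:tau}
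    w(R)\,\tau_R:=
    \sum_{\substack{I'\subset I,\ I'\text{ a leaf}\\
    |\ell_{I'\times J}-L_R|\le8\rho_R}}
    w(I'\times J)\,b_{I'\times J}^2.
\end{equation}
The last term in Proposition~\ref{prop:clock}, summed over rows,
is at most $2U$, where
\[
    U:=\sum_Rw(R)\,a_R^2\,\tau_R.
\]

The relative increments of $Y$ are the numbers $a'_R$. By
Proposition~\ref{prop:jumps} and \eqref{eqn:leaves}, the sum over
rows of $\sum_I\om(I)\kappa_I(m^I)^2$ is
\[
    \lesssim\M+\sum_Rw(R)\,b_R^2\big((a'_R)^2+|a_Ra'_R|\big)
    \lesssim\M+\sqrt{X\M}.
\]
In the last step we used \eqref{eqn:mixed} and the
Cauchy--Schwarz inequality. We conclude that
\begin{equation}\label{eqn:rows}
    X\lesssim\e^{-1}\big(\M+\sqrt{X\M}\,\big)+U.
\end{equation}

\medskip
\noindent\textbf{The estimate along columns.}
Now fix $I$. On its column $\om_J=w_R$, $\alpha_J=b_R$ and
$m^J=a_R$. Let $Y(y):=|I|^{-1}\int_IZ(x,y)\,dx$. We apply
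Proposition~\ref{prop:clock} with $t_J:=\tau_R$,
$\rho_J:=\rho_R$, and
\[
    \kappa_J:=\one_{\{J\in\St(Y)\}}
    +2\e\,\one_{\{J\in\St(\om)\}}
    +(d_R+10)\,\one_{\{J\text{ is a leaf}\}}.
\]

First we show that the last term in that proposition vanishes. If
$J$ is a leaf then $\tau_R=0$. Otherwise let $J'\subset J$ be a
leaf, let $R':=I\times J'$, and let $k$ be the number of
$P\in\St(\om)$ with $J'\subset P\subsetneq J$. By
\eqref{eqn:growth} and \eqref{eqn:monotone},
\[
    d_R=L_R-\ell_R\le(L_{R'}+6)-(\ell_{R'}-2k-2)=d_{R'}+2k+8.
\]
Therefore $\rho_R\le d_{R'}+2\e k+9<K_{J'}-K_J$. So the set
$J\cap\{K\le K_J+\rho_J\}$ is empty.

Next we show that \eqref{eqn:packing} holds with an absolute
constant $A$. Fix $R=I\times J$, and consider the rectangles
$R'=I\times J'$ with $J'\subset J$ and $K_{J'}\le K_J+\rho_R$.
They satisfy \eqref{eqn:Lstable}, for the same reason as before.
We sort them according to the integer
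\[
    j:=\big\lfloor\max\{\ell_R-\ell_{R'},0\}\big\rfloor.
\]
For $R'$ in class $j$ we have $d_{R'}\le d_R+8\rho_R+j+1$, and so
$\rho_{R'}\le10\rho_R+j$. Hence each leaf $I'$ that occurs in the
definition \eqref{eqn:tau} of $\tau_{R'}$ satisfies
\begin{equation}\label{eqn:window}
    |\ell_{I'\times J'}-L_R|\le8\rho_{R'}+8\rho_R
    \le88(\rho_R+j).
\end{equation}
Also, $J'$ lies in one of the maximal intervals $J''\subset J$
with $w_{I\times J''}\le2^{-j}w_R$, and these satisfy
\[
    \sum_{J''}w(I\times J'')\le2^{-j}w(R).
\]
For each leaf $I'\subset I$ and each $J''$, we apply
Proposition~\ref{prop:levels}(a) in the column of $I'$, with top
interval $J''$ and with the range of values given by
\eqref{eqn:window}. We obtain
\[
    \sum_{R'\text{ in class }j}w(R')\,\tau_{R'}
    \lesssim(\rho_R+j)\sum_{I'}\sum_{J''}w(I'\times J'')
    \le(\rho_R+j)\,2^{-j}w(R).
\]
The sum over $j\ge0$ is $\lesssim\rho_R\,w(R)$, as required.

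Thus $U$ is at most a constant times the sum over columns of
$\sum_J\om(J)\kappa_J(m^J)^2$. We estimate the three parts of
$\kappa_J$ separately. The first contributes
$\lesssim\M+\sqrt{X\M}$, exactly as for rows. For the second we
use Proposition~\ref{prop:jumps} with $\om$ in place of $Y$, so
that $\zeta_J=\alpha_J=b_R$. It contributes $\lesssim\e(\M+X)$.
The third contributes $\lesssim\M$, by \eqref{eqn:leaves} with
the variables interchanged. Therefore
\begin{equation}\label{eqn:columns}
    U\lesssim\M+\sqrt{X\M}+\e X.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
By \eqref{eqn:rows} and \eqref{eqn:columns}, there is an absolute
constant $C_0\ge1$ such that
\[
    X\le C_0\,\e^{-1}\big(\M+\sqrt{X\M}\,\big)+C_0\,\e X.
\]
Take $\e=1/(2C_0)$. Since $X$ is finite, we get
$X\le4C_0^2(\M+\sqrt{X\M})$, and hence
$X\lesssim\M\lesssim\int M_sw$. \qed

\section{Three or more parameters}
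\label{sec:three}

\begin{thm}\label{thm:three}
Let $n\ge3$. For every $C$ there is a nonempty finite union $E$
of dyadic cubes in $\T^n$ such that
\[
    \B(\one_E)>C\int_{\T^n}M_s\one_E.
\]
\end{thm}

The set $E$ is a thin layer along the boundary of a hyperbolic
staircase with very small steps. We use a pair of variables to
describe one of the two directions of the staircase. This lets us
create many more rectangles of large depth than of small depth.

\begin{proof}
Adding variables on which a function does not depend changes
neither side, so we take $n=3$. By Proposition~\ref{prop:easy} we
may replace $M_s$ by $M_d$. We regard the binary digits of
$x_1,x_2,x_3$ as independent random variables, and write
$\mathbb P$ for Lebesgue measure.

Fix integers $q\ge1$ and $D\ge2q$, and put $N:=2^D$ and
$\e:=2^{-D}$. Divide the digits of $x_1$ and of $x_2$ into
consecutive blocks of length $D-q$, and the digits of $x_3$ into
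consecutive blocks of length $D$. Number the blocks from $0$.
Define the following events.
\begin{enumerate}
\item[$A_j$:] in block $j$, the first $q$ digits of both $x_1$
    and $x_2$ are zero, and the remaining $D-2q$ digits of $x_1$
    agree with those of $x_2$.
\item[$B_k$:] all the digits of $x_3$ in block $k$ are zero.
\end{enumerate}
These events are independent, and each has probability $\e$. Let
$\sigma$ be the least $j$ for which $A_j$ occurs, and let
$\sigma'$ be the least $k$ for which $B_k$ occurs. Set
\[
    E:=\{\sigma+\sigma'=N\},\qquad w:=\one_E.
\]
Then $|E|=(N+1)\e^2(1-\e)^N\ge\e/4$.

\medskip
\noindent\textbf{The Buckley sum.}
Take $x\in E$, with $\sigma(x)=j$ and $\sigma'(x)=k$. For
$0\le s_1,s_2<q$ and $0\le t<D$, let $R\ni x$ be the dyadic
rectangle obtained by fixing the first $j(D-q)+s_i$ digits of
$x_i$ for $i=1,2$, and the first $kD+t$ digits of $x_3$.
Throughout $R$ we have $\sigma\ge j$ and $\sigma'\ge k$. Since
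$j+k=N$, both are equalities on $R\cap E$. So on $R\cap E$ the
next digit of each of the three variables is zero.

It follows that the Haar function $h$ on $R$ with cancellation in
all three variables has constant sign on $R\cap E$, and so
$(w,h)^2/w_R=w(R)$. Each point of $E$ lies in at least $q^2D$
rectangles with this property. Therefore
\begin{equation}\label{eqn:Blarge}
    \B(w)\ge q^2D\,|E|\ge\e\,q^2D/4.
\end{equation}

\medskip
\noindent\textbf{The maximal function.}
Let $g_j(x_1,x_2):=M_d\one_{A_j}$ and $g'_k(x_3):=M_d\one_{B_k}$.
For a dyadic rectangle $R=Q\times J$, with $Q\subset\T^2$,
\[
    w_R=\sum_{k=0}^N\mathbb P(\sigma=N-k\mid Q)\,
    \mathbb P(\sigma'=k\mid J).
\]
We claim that $\mathbb P(\sigma'=k\mid J)\le\e$ for all but at
most one $k$. Let $k_0$ be the first block that is not entirely
fixed by $J$. If some earlier block is zero on $J$, then
$\sigma'$ is constant on $J$. Otherwise the probability is $0$
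for $k<k_0$ and at most $\e$ for $k>k_0$. This proves the claim,
and it follows that
\[
    M_dw\le\e+\max_{0\le k\le N}g_{N-k}\,g'_k.
\]
Each product here has the same distribution as $gg'$, where
$g:=g_0$ and $g':=g'_0$. Hence
\begin{equation}\label{eqn:Msmall}
    \int M_dw\le2\e+(N+1)\int_{\{gg'>\e\}}gg'.
\end{equation}

The function $g'$ takes the values $2^t\e$, $0\le t\le D$, with
probability at most $2^{-t}$. So for each fixed value
$g\in[\e,1]$,
\[
    \int_{\{x_3:\ gg'>\e\}}g'\,dx_3\le\e\big(1+\log(g/\e)\big).
\]
To compute $g$, let $s_i$ be the number of leading zeros among
the first $q$ digits of $x_i$. If $(s_1,s_2)\ne(q,q)$, then
$g=2^{s_1+s_2}\e$, and each such pair occurs with probability at
most $2^{-s_1-s_2}$. If $(s_1,s_2)=(q,q)$, let $p\le D-2q$ be the
length of the initial run on which the remaining digits of block
$0$ agree. Then $g=2^{2q+p}\e$, and each $p$ occurs with
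probability at most $2^{-2q-p}$. Thus
\[
    \int g\big(1+\log(g/\e)\big)
    \le\e\big((q+1)^2(2q+1)+(D+1)^2\big).
\]
Since $N\e=1$, inequality \eqref{eqn:Msmall} now gives
\[
    \int M_dw\lesssim\e\,(q^3+D^2).
\]
Finally take $q=\nu^2$ and $D=\nu^3$, for an integer $\nu\ge2$.
By \eqref{eqn:Blarge}, $\B(w)\gtrsim\nu\int M_dw$.
\end{proof}

\section{Poisson integrals and product $H^1$}
\label{sec:poisson}

We return to two parameters. For $z$ in the unit disc $\Disc$,
let $P_z$ be the Poisson kernel on $\T$, and let
$d\mu(z):=(1-|z|)\,dA(z)$. Let $w\in L^1(\T^2)$ be nonnegative
and not zero, with Poisson integral
$u(z_1,z_2):=(w,P_{z_1}\otimes P_{z_2})$. Define
\begin{align*}
    \F(w):=u(0,0)
    &+\int_\Disc\frac{|\nabla_1u(z,0)|^2}{u(z,0)}\,d\mu(z)
    +\int_\Disc\frac{|\nabla_2u(0,z)|^2}{u(0,z)}\,d\mu(z)\\
    &+\iint_{\Disc\times\Disc}
    \frac{|\nabla_1\nabla_2u|^2}{u}\,d\mu(z_1)\,d\mu(z_2).
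\end{align*}

Let $\Gamma(x)\ni0$ be the Stolz region of a fixed aperture at
$e^{2\pi ix}$, and let $u^*(x,y)$ be the supremum of $|u|$ on
$\Gamma(x)\times\Gamma(y)$. The norm of $w$ in product $H^1$ is
$\|u^*\|_1$. The area function $\mathcal Au$ is given by
\begin{align*}
    \mathcal Au(x,y)^2:=u(0,0)^2
    &+\int_{\Gamma(x)}|\nabla_1u(z,0)|^2\,dA
    +\int_{\Gamma(y)}|\nabla_2u(0,z)|^2\,dA\\
    &+\iint_{\Gamma(x)\times\Gamma(y)}
    |\nabla_1\nabla_2u|^2\,dA\,dA.
\end{align*}
We use the theorem of Gundy and Stein \cite{GS} that
$\|u^*\|_1\lesssim\|\mathcal Au\|_1$ for functions harmonic in
each variable.

\begin{thm}\label{thm:poisson}
For every nonnegative, nonzero $w\in L^1(\T^2)$,
\[
    \F(w)\approx\int_{\T^2}M_sw\approx\|u^*\|_1\approx\B(w).
\]
In particular, $w$ belongs to product $H^1$ if and only if
$\F(w)<\infty$, and if and only if $\B(w)<\infty$.
\end{thm}

We pass from $\B$ to $\F$ by averaging over translates of the
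dyadic grid, a method used for $\bmo$ in \cite{GJ,PW}. For a
function $G$ of arcs of dyadic length, write
\[
    \int G(I)\,dI:=\sum_{j\ge0}2^j\int_\T
    G\big([\theta,\theta+2^{-j})\big)\,d\theta.
\]
This is the average, over all translated grids, of the sum of $G$
over the grid.

\begin{prop}\label{prop:kernel}
Let $z\in\Disc$ and $\delta:=1-|z|$. Let $\psi_z$ be $\delta$
times either of the two first partial derivatives of $P_z$ with
respect to $z$. Put
\[
    k_z(I):=\int\psi_z\,r_I,\qquad
    \gamma_z(I):=1+(|I|/\delta)^{1/2}.
\]
Then for all $x\in\T$ and all arcs $I$,
\[
    \int\frac{|k_z(I')|}{\gamma_z(I')}\,
    \frac{\one_{I'}(x)}{|I'|}\,dI'\lesssim P_z(x),
    \qquad
    \int_\Disc\gamma_z(I)\,|k_z(I)|\,\frac{dA(z)}{1-|z|}
    \lesssim|I|.
\]
\end{prop}

\begin{proof}
Write $z=|z|e^{2\pi i\theta}$ and
$\Delta(x):=\delta+\operatorname{dist}(x,\theta)$. Then
$P_z\approx\delta/\Delta^2$, $|\psi_z|\lesssim\delta/\Delta^2$,
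$|\psi_z'|\lesssim\delta/\Delta^3$, and $\int\psi_z=0$. So the
primitive of $\psi_z$ that vanishes at $\theta+1/2$ is
$O(\delta/\Delta)$. Let $\Delta(I):=\inf_I\Delta$. We have the
two bounds
\begin{equation}\label{eqn:kbounds}
    |k_z(I)|\lesssim\frac{\delta|I|^2}{\Delta(I)^3},
    \qquad
    |k_z(I)|\lesssim\sum_e\frac\delta{\Delta(e)},
\end{equation}
where $e$ runs over the endpoints and the midpoint of $I$. We use
the first when $|I|\le\Delta(I)$, and the second when
$|I|>\Delta(I)$. For fixed $\delta$ and fixed length $l=|I|$,
the integral of the second bound over the relative positions of
$I$ and $\theta$ with $l>\Delta(I)$ is
\begin{equation}\label{eqn:logbound}
    \lesssim\delta\log(2+l/\delta).
\end{equation}

Consider the first assertion. An arc $I'\ni x$ of length
$l\le\Delta(I')$ has $\Delta(I')\approx\Delta(x)$. Such arcs
contribute $\lesssim\delta l/\Delta(x)^3$ for each dyadic
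$l\le\Delta(x)$. The other arcs have $l>\Delta(x)/2$, and by
\eqref{eqn:logbound} they contribute $\lesssim\delta/l^2$ for
each $l$. Both series sum to $O(\delta/\Delta(x)^2)$.

For the second assertion, let $l=|I|$. By \eqref{eqn:kbounds} and
\eqref{eqn:logbound}, the integral $\int|k_z(I)|\,d\theta$ is
$\lesssim l^2/\delta$ when $\delta\ge l$, and is
$\lesssim\delta\log(2+l/\delta)$ when $\delta<l$. Since
$dA\lesssim d\theta\,d\delta$, the integral in question is
\[
    \lesssim\int_l^\infty\frac{l^2}{\delta^2}\,d\delta
    +\int_0^l(l/\delta)^{1/2}\log(2+l/\delta)\,d\delta
    \lesssim l.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Expanding $\psi_z$ in each translated Haar basis and averaging,
we get $\psi_z=\int k_z(I)\,r_I\,|I|^{-1}\,dI$, with absolute and
uniform convergence. With $c_R$ defined as in
Section~\ref{sec:two}, and $c_R:=0$ if $w(R)=0$, it follows that
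\[
    (w,\psi_{z_1}\otimes\psi_{z_2})
    =\iint k_{z_1}(I)\,k_{z_2}(J)\,w_R\,c_R\,dI\,dJ.
\]
The first assertion of Proposition~\ref{prop:kernel} gives
\[
    \iint\frac{|k_{z_1}(I)\,k_{z_2}(J)|}
    {\gamma_{z_1}(I)\,\gamma_{z_2}(J)}\,w_R\,dI\,dJ
    \lesssim u(z_1,z_2).
\]
So by the Cauchy--Schwarz inequality,
\[
    \frac{(w,\psi_{z_1}\otimes\psi_{z_2})^2}{u(z_1,z_2)}
    \lesssim\iint\gamma_{z_1}(I)\,\gamma_{z_2}(J)\,
    |k_{z_1}(I)\,k_{z_2}(J)|\,w_R\,c_R^2\,dI\,dJ.
\]
Integrate against $dA/(1-|z|)$ in both variables, and use the
second assertion. We find that the last term of $\F(w)$ is
$\lesssim\iint w(R)c_R^2\,dI\,dJ$. This is at most the average of
the Buckley sums of the translates of $w$, which is
$\lesssim\int M_sw$ by Theorem~\ref{thm:two}. The same argument
in one variable, applied to the marginals of $w$, handles the two
middle terms. Thus $\F(w)\lesssim\int M_sw$.

Since $w\ge0$, we have $M_sw\lesssim u^*$ pointwise. It remains
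to prove $\|u^*\|_1\lesssim\F(w)$. Let $G$ be obtained from the
formula for $(\mathcal Au)^2$ by dividing the first term and each
integrand by the corresponding value of $u$. Then
$(\mathcal Au)^2\le u^*G$, and $\int G\lesssim\F(w)$ by Fubini's
theorem. Hence
\[
    \|u^*\|_1\lesssim\|\mathcal Au\|_1
    \lesssim\|u^*\|_1^{1/2}\,\F(w)^{1/2}.
\]
This proves the claim when $u$ is bounded. In general, apply it
to $u(sz_1,sz_2)$ with $s<1$. A change of variables shows that
this dilation does not increase $\F$. Now let $s\to1$ and use
Fatou's lemma.
\end{proof}

\section{Weights and square functions}
\label{sec:consequences}

Let $w$ be a nonnegative locally integrable function on $\R^2$,
and let $R$ be any rectangle with sides parallel to the axes.
Write $\B_R(w)$ for the Buckley sum formed with the product Haar
basis of $L^2(R)$, obtained by repeatedly bisecting the sides of
$R$. The rectangular \emph{Fujii--Wilson constant} of $w$ is
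\[
    [w]_{A_\infty}:=\sup_{R:\ w(R)>0}\frac1{w(R)}
    \int_RM_s(w\one_R).
\]

\begin{cor}\label{cor:weights}
For every such $w$, with absolute constants,
\[
    [w]_{A_\infty}\approx\sup_{R:\ w(R)>0}\frac{\B_R(w)}{w(R)}.
\]
\end{cor}

\begin{proof}
Rescale $R$ to $[0,1)^2$. There the Euclidean maximal function of
$w\one_R$ lies between $M_dw$ and the periodic $M_sw$. By
Proposition~\ref{prop:easy} and Theorem~\ref{thm:two},
$\int_RM_s(w\one_R)\approx\B_R(w)$ for each $R$.
\end{proof}

For the comparison of the corresponding constants in one
parameter, see \cite{BR}.

We end with the dual form of Theorem~\ref{thm:two}. By a
\emph{height function} we mean a finite sum
$H=\sum_R\beta_R\one_R$ over dyadic rectangles, where
$\beta_R\ge0$ and
\[
    \sum_{R\subset\Om}\beta_R|R|\le|\Om|
    \qquad\text{for all measurable }\Om\subset\T^n.
\]
Applying this condition to level sets gives, for every $g\in L^1$,
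\begin{equation}\label{eqn:height}
    \Big|\int Hg\Big|\le\int\sup_{R\ni x}|g_R|\,dx.
\end{equation}
Thus $H$ has bounded norm in the dual of dyadic product $H^1$,
which is dyadic product $\bmo$. When $n=2$, \eqref{eqn:height}
and Doob's inequality give $\|H\|_p\le p^2$ for $1<p<\infty$.
Hence $\int\exp(c\sqrt H)\le C$ for absolute constants $c,C>0$.

\begin{cor}\label{cor:pointwise}
There are absolute constants $c,C>0$ with the following property.
For every real finite linear combination $F$ of Haar functions on
$\T^2$, there is a height function $H$ such that
\begin{equation}\label{eqn:pointwise}
    |F|\le(SF)^2+CH\qquad\text{everywhere}.
\end{equation}
In particular,
\[
    \int_{\T^2}\exp\Big(c\big(|F|-(SF)^2\big)_+^{1/2}\Big)\le C.
\]
On $\T^n$ with $n\ge3$, there is no constant $C$ for which
\eqref{eqn:pointwise} can always be achieved.
\end{cor}

\begin{proof}
Choose $N$ so that $F$ is constant on the dyadic squares of side
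$2^{-N}$. Let $\mathcal K$ be the set of height functions built
from rectangles with both sides at least $2^{-N}$. It is compact
and convex. Let $w\ge0$ be constant on the same squares.
Partition $\T^2$ into sets $E_R\subset R$ on which $M_dw=w_R$,
using only these rectangles. The choice $\beta_R=|E_R|/|R|$ shows
that $\int M_dw\le\max_{H\in\mathcal K}\int Hw$. Also
\[
    \int Fw=\sum_h(F,h)(w,h)
    \le\sum_h(F,h)^2w_{R(h)}+\tfrac14\B(w)
    =\int(SF)^2w+\tfrac14\B(w).
\]
By Theorem~\ref{thm:two} and Proposition~\ref{prop:easy},
\[
    \min_{H\in\mathcal K}\int\big(F-(SF)^2-CH\big)w\le0.
\]
By the finite-dimensional minimax theorem, one $H\in\mathcal K$
serves for all $w$ with $\int w=1$. That is, $F\le(SF)^2+CH$
everywhere. Applying this also to $-F$ and averaging the two
height functions, we obtain \eqref{eqn:pointwise} with $2C$ in
place of $C$. The exponential estimate follows from that for $H$.

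Conversely, given a nonnegative dyadic step function $w$ on
$\T^n$, let $F:=\frac12\sum_h(w,h)h/w_{R(h)}$. Then
$\int(F-(SF)^2)w=\frac14\B(w)$. So \eqref{eqn:pointwise} and
\eqref{eqn:height} would give $\B(w)\le4C\int M_dw$. For $n\ge3$
this contradicts Theorem~\ref{thm:three}.
\end{proof}

If $SF\le1$, then applying the exponential estimate to
$\lambda F/2$ gives $|\{|F|>\lambda\}|\le Ce^{-c\lambda/2}$,
which is the theorem of \cite{Pip}.

\end{document}
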